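# A counting proof of the Hooper–Weiss theorem on Veech groups of ℤ-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hooper and Weiss proved that if the holonomy-free absolute homology of a lattice translation surface has rank at most two, then every recurrent ℤ-cover has a Veech group of the first kind. Their proof rests on theorems of Thurston, Fried and Veech. We give a short elementary proof of the full theorem, using orthogonal projection in $L^2$, Poincaré recurrence and the area of a hyperbolic disc.

## 1. Introduction

Let $M$ be a compact connected translation surface, let $P\subset M$ be finite (possibly empty), and put $M^\circ=M\setminus P$. Let $\mathrm{Aff}(M^\circ)$ be the group of affine automorphisms and $D$ the derivative homomorphism. The holonomy of a homology class is $\mathrm{hol}(w)=(\int_w dx,\int_w dy)$. Put

$$W=\{w\in H_1(M,P;\mathbb Z):\mathrm{hol}(w)=0\},\qquad W_0=W\cap H_1(M;\mathbb Z).$$

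Since $\mathrm{hol}(f_*w)=Df\cdot\mathrm{hol}(w)$, the affine group acts on $W$ and $W_0$. Call these representations $\psi$ and $\psi_0$.

A non-zero $w\in W$ defines a *recurrent ℤ-cover* $\widetilde M_w\to M^\circ$, corresponding to the loops whose intersection number with $w$ is zero. Its Veech group $\Gamma(\widetilde M_w)$ consists of the derivatives of the affine automorphisms of $M^\circ$ that lift. A discrete group acting on the hyperbolic plane is *Fuchsian of the first kind* if its limit set is the whole circle.

**Theorem** (Hooper–Weiss [HW]; Theorem 17 in the May 2009 version). *Suppose that $D(\mathrm{Aff}(M^\circ))$ is a lattice and that $\operatorname{rk}W_0\le 2$. Then $D(\ker\psi)$ is Fuchsian of the first kind. In particular, so is $\Gamma(\widetilde M_w)$ for every non-zero $w\in W$.*

### Earlier work

The difficulty is to show that $\psi_0$ has a kernel. Hooper and Weiss assume it has none and argue in four steps.

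1. By Veech's theorem [V] that the lattice is not cocompact, they pass to a free subgroup. Then $D$ and $\psi_0$ give two homotopy equivalent hyperbolic surfaces.
2. Using the description of parabolic automorphisms by multi-twists, and a topological argument on the ends, they show that these are two finite-area structures on the same surface.
3. By Fried's theorem [Fr] on the dominant homological eigenvalue of a pseudo-Anosov map, every closed geodesic is shorter in the second structure.
4. This contradicts Thurston's length comparison theorem [T, Theorem 3.1].

Delecroix, Hubert and Valdez [DHV, Theorem 3.3.45] give the non-triviality of the kernel for any invariant rational plane of zero holonomy. Pardo [P] uses the Hooper–Weiss theorem to treat sums of such planes. Rank two monodromy can also be studied through holomorphic period maps, as in Kappes [K]. That approach uses Deligne's semisimplicity theorem and the Kontsevich–Zorich formula.

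### What is new

We replace all four steps by a count. Minimizing an $L^2$ norm gives an equivariant map between two hyperbolic planes that strictly decreases distances (Lemma 1). By Poincaré recurrence, it shortens most long geodesic segments by an arbitrarily large amount $L$. So at least a constant times $e^n$ elements of the Veech group are sent to $O(e^{n-L})$ integer matrices, and two of them have the same image (Lemma 2).

The proof uses no cusps, cylinders, pseudo-Anosov maps, Teichmüller theory or complex analysis. It quotes no result from the papers above. Besides the three tools named in the abstract, it needs only Poincaré duality, invariance of Liouville measure, and textbook facts on Fuchsian groups.

To my knowledge this proof is new, but several ingredients have precedents:

- The norm in Lemma 1 is the Hodge norm. The strict inequality is due to Forni [Fo]; see also McMullen [M]. We prove it directly.
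- Comparing growth with drift, as in Lemma 2, is in the spirit of Guivarc'h's inequality for random walks [G].
- The commutator step in Section 4 is a shortened form of the reduction in [HW].

### Notation

For a real plane $V$, let $\mathbb H(V)$ be the set of positive definite quadratic forms on $V$ up to scale. Set

$$d([q],[q'])=\tfrac12\log(\lambda/\mu),$$

where $\lambda$ and $\mu$ are the maximum and minimum of $q'/q$ on $V\setminus\{0\}$. The group $GL(V)$ acts isometrically by $g\cdot q=q\circ g^{-1}$.

This is a standard model of the hyperbolic plane of curvature $-1$. For $\mathbb H=\mathbb H(\mathbb R^2)$, the point $z$ of the upper half-plane corresponds to the form $(a,b)\mapsto|a-zb|^2$.

Let $A\subset\mathrm{Aff}(M^\circ)$ be the finite-index subgroup of maps that preserve orientation and fix each puncture. For $f\in A$, write $\bar f$ for the image of $Df$ in $PSL_2(\mathbb R)$. By hypothesis, $\Gamma=\bar A$ is a lattice.

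## 2. A contracting map

**Lemma 1.** *Suppose that $V=W_0\otimes\mathbb R$ has dimension two. There is a map $p:\mathbb H\to\mathbb H(V)$ such that, for all $f\in A$ and all $z\ne z'$,*

$$p(\bar fz)=\psi_0(f)\,p(z),\qquad d(p(z),p(z'))<d(z,z').$$

*Proof.* **Construction.** Let $\Sigma$ consist of $P$ and the cone points. A *test form* is a smooth closed 1-form on $M\setminus\Sigma$ that is bounded in the flat metric. Boundedness forces its periods around points of $\Sigma$ to vanish, so it defines a class in $H^1(M;\mathbb R)$. Every class arises this way: a closed form on $M$ can be made to vanish near $\Sigma$ by subtracting differentials of cut-off local primitives.

Regard elements of $L^2(M,\mathbb R^2)$ as vector fields, and integrate functions against flat area. For $c\in V$, put

$$S_c=\Big\{X\in L^2(M,\mathbb R^2):\ \int_M\beta(X)=\int_c\beta\ \text{ for every test form }\beta\Big\}.$$

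This set is non-empty. Indeed, represent $c$ by a cycle in $M\setminus\Sigma$, and let $a\,dy-b\,dx$ be a compactly supported Poincaré dual form there. Then $(a,b)\in S_c$.

Thus $S_c$ is a coset of the closed subspace $S_0$. The map $c\mapsto S_c$ is linear, and it is injective because test forms represent all cohomology classes. For a positive definite form $q$ on $\mathbb R^2$, define

$$Q_q(c)=\min_{X\in S_c}\int_M q(X).$$

This is the square of a Hilbert space quotient norm. So $Q_q$ is a positive definite quadratic form on $V$, and the minimum is attained at the field in $S_c$ orthogonal to $S_0$. Set $p([q])=[Q_q]$.

Each $f\in A$ preserves area and the space of test forms. Hence $X\mapsto Df\cdot(X\circ f^{-1})$ maps $S_c$ onto $S_{f_*c}$. This gives $Q_{Df\cdot q}(f_*c)=Q_q(c)$, which is the required equivariance.

**Contraction.** Given $[q]\ne[q']$, choose linear coordinates $(x,y)$ on $\mathbb R^2$ in which

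$$q(a,b)=a^2+b^2,\qquad q'(a,b)=\lambda a^2+\mu b^2,\qquad \lambda>\mu>0.$$

Let $0\ne c\in V$, and let $X=(a,b)\in S_c$ be the minimizer for $q$. For $u\in C_c^\infty(M\setminus\Sigma)$, the form $du$ is a test form with zero periods. Also $(u_y,-u_x)\in S_0$ by Stokes' theorem, so this field is orthogonal to $X$. These two facts give

$$\int_M(au_x+bu_y)=0,\qquad \int_M(au_y-bu_x)=0.$$

Suppose that $b=0$ almost everywhere. Then both weak derivatives of $a$ vanish, so $a$ is constant on the connected surface $M\setminus\Sigma$. Since $c$ has zero holonomy, the test form $dx$ gives $\int_M a=\int_c dx=0$. Thus $X=0$, contradicting $c\ne0$.

So $b\ne0$ in $L^2$, and

$$Q_{q'}(c)\le\int_M(\lambda a^2+\mu b^2)<\lambda\,Q_q(c).$$

Exchanging the roles of $q$ and $q'$ gives $Q_q(c)<\mu^{-1}Q_{q'}(c)$. The maximum and minimum of $Q_{q'}/Q_q$ are attained, so both lie strictly between $\mu$ and $\lambda$. Hence $d([Q_q],[Q_{q'}])<d([q],[q'])$. ∎

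## 3. The count

**Lemma 2.** *There is an $f\in A$ with $\psi_0(f)=1$ and $\bar f\ne1$.*

*Proof.* Suppose not, so that $\psi_0(f)$ determines $\bar f$. Then $\psi_0(A)$ is infinite, which forces $\operatorname{rk}W_0=2$. Identify $\mathrm{Aut}(W_0)$ with $GL_2(\mathbb Z)$, and take $p$ from Lemma 1.

Let $F\subset\mathbb H$ be a fundamental domain for $\Gamma$. It has finite area. Choose a disc $U$, with centre $o$ and radius $r$, that contains at least $5/6$ of the area of $F$. Put $\Omega=\Gamma U$, and for $z\in\Omega$ and $R\in\mathbb R$ define

$$E(z,R)=\{z'\in\Omega:\ d(p(z),p(z'))\le R\}.$$

We estimate the area of this set in two ways.

**Upper bound.** The group $GL_2(\mathbb Z)$ acts on $\mathbb H(V)$ with discrete orbits and finite stabilizers. The points in the orbit of $p(o)$ are therefore centres of disjoint discs of one fixed radius. A disc of radius $R$ has area at most $\pi e^R$, so

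$$\#\{B\in GL_2(\mathbb Z):\ d(p(o),Bp(o))\le R\}=O(e^R).\tag{1}$$

Let $z\in U$. If $\bar fU$ meets $E(z,R)$, then Lemma 1 and the triangle inequality give

$$d(p(o),\psi_0(f)p(o))=d(p(o),p(\bar fo))\le R+2r.$$

Since $\psi_0(f)$ determines $\bar f$, it follows from (1) that $E(z,R)$ is covered by $O(e^R)$ translates of $U$. By equivariance the same holds for all $z\in\Omega$. So there is a constant $C$ such that

$$\operatorname{area}E(z,R)\le Ce^R\qquad\text{for all }z\in\Omega,\ R\in\mathbb R.\tag{2}$$

**Lower bound.** Choose a point $z\in F$ and a direction $\theta$ uniformly at random. Let $z_t$ be the point at distance $t$ from $z$ in direction $\theta$. The law of $(z,\theta)$ is the Liouville probability measure on $\Gamma\backslash T^1\mathbb H$, which the geodesic flow preserves. In particular, for each $t$ we have $z_t\in\Omega$ with probability at least $5/6$.

By Lemma 1, $\varepsilon=1-d(p(z_0),p(z_1))$ is a well-defined, positive, continuous function on $\Gamma\backslash T^1\mathbb H$. Its values along an orbit of the time-one map are

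$$\varepsilon_k=1-d(p(z_k),p(z_{k+1})).$$

Poincaré recurrence, applied to the sets $\{\varepsilon>1/j\}$ for $j\ge1$, shows that $\sum_{k\ge0}\varepsilon_k=\infty$ almost surely.

Fix any $L>0$. Choose $n\ge1$ such that $\varepsilon_0+\dots+\varepsilon_{n-1}\ge L$ with probability at least $5/6$. On this event, for $t\in[n,n+1]$,

$$d(p(z),p(z_t))\le\sum_{k<n}(1-\varepsilon_k)+(t-n)\le n+1-L.$$

So for each $t\in[n,n+1]$, with probability at least $1-3\cdot\frac16=\frac12$, we have

$$z\in\Omega\quad\text{and}\quad z_t\in E(z,n+1-L).$$

By Fubini's theorem, there is one point $z$ for which this holds for at least half of the pairs $(\theta,t)\in[0,2\pi)\times[n,n+1]$. The area element in polar coordinates about $z$ is $\sinh t\,dt\,d\theta$. Therefore

$$\operatorname{area}E(z,n+1-L)\ge\pi\sinh n\ge e^n.\tag{3}$$

Together, (2) and (3) give $e^{L-1}\le C$. Since $L$ was arbitrary, this is a contradiction. ∎

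## 4. Proof of the theorem

We use three textbook facts about discrete subgroups of $PSL_2(\mathbb R)$; see [B].

- Every orbit of a lattice on the boundary circle is dense.
- A non-trivial finite group fixes exactly one point of $\mathbb H$.
- An abelian group has at most two limit points.

It follows that *every non-trivial normal subgroup $K$ of $\Gamma$ is of the first kind.* Indeed, if $K$ were finite, then $\Gamma$ would fix its unique fixed point and would itself be finite. So $K$ is infinite. Its limit set is then non-empty, closed and $\Gamma$-invariant, hence the whole circle.

Let $N=A\cap\ker\psi_0$. By Lemma 2, $\bar N$ is a non-trivial normal subgroup of $\Gamma$. It is thus of the first kind, and so is not abelian. Hence $[\bar N,\bar N]$ is also a non-trivial normal subgroup of $\Gamma$, and is of the first kind.

Now let $f,g\in N$ and $w\in W$. Since $f$ fixes each puncture, $f_*w-w$ has zero boundary. It therefore lies in $W_0$ and is fixed by $g_*$. This says that

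$$g_*f_*w=f_*w+g_*w-w.$$

The right side is symmetric in $f$ and $g$, so $[N,N]\subset\ker\psi$. The projective image of the discrete group $D(\ker\psi)$ therefore contains $[\bar N,\bar N]$. Hence $D(\ker\psi)$ is of the first kind.

Finally, each $f\in\ker\psi$ fixes $w$ and preserves intersection numbers up to sign. It therefore preserves the subgroup of $\pi_1(M^\circ)$ defining $\widetilde M_w$, and so it lifts. Thus

$$D(\ker\psi)\subset\Gamma(\widetilde M_w)\subset D(\mathrm{Aff}(M^\circ)),$$

and $\Gamma(\widetilde M_w)$ is Fuchsian of the first kind. ∎

**Remark.** Whatever the rank of $W_0$, Lemmas 1 and 2 apply unchanged to any rank two subgroup of $W_0$ that is invariant under a finite-index subgroup of $A$. So the same proof gives the version for invariant rational planes in [DHV, Theorem 3.3.45].
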